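\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\hh}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\om}{\omega}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cyl}{\mathrm{cyl}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{Siegel-Veech transforms are in weak $L^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda$ be an ergodic $SL(2,\R)$-invariant probability measure on a stratum of translation surfaces. We prove that Siegel-Veech transforms of bounded compactly supported functions lie in weak $L^3(\lambda)$, hence in $L^q(\lambda)$ for all $q<3$. This is optimal unless $\lambda$ lives on a closed orbit. Apart from that case, the probability of finding $T$ saddle connections of length at most $R$ is comparable to $R^4/T^3$, uniformly in $R$, once $T$ exceeds a fixed multiple of $1+R^2$. For Masur-Veech measure we compute the exact asymptotics of the tail.
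\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The Siegel-Veech transform turns counting problems on translation surfaces into questions about functions on moduli space. Veech~\cite{Veech} proved that these functions are integrable, and Athreya-Cheung-Masur~\cite{ACM} proved that they are square integrable for Masur-Veech measure. Our main result, Theorem~\ref{theorem:main}, determines exactly how integrable they are, for every ergodic invariant probability measure.

\subsection{Translation surfaces and strata}
Let $\hh$ be a connected component of a stratum of area $1$ translation surfaces $(X,\om)$ of genus $g\ge2$. Let $\Sigma$ be the set of zeros of $\om$, and put
$$m=2g-2+|\Sigma|.$$
Saddle connections are oriented. The holonomy vector of a saddle connection $\gamma$ is $z_\gamma\in\R^2$, and its length is $|\gamma|$. At most $2m$ saddle connections are parallel to a given line. Cylinders are maximal and unoriented.

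Throughout, $\lambda$ is an ergodic $SL(2,\R)$-invariant probability measure on $\hh$, and $\mu$ is the Masur-Veech (Lebesgue) probability measure.

\subsection{Siegel-Veech transforms}
Let $B_c(\R^2)$ be the space of real bounded Borel functions of compact support. For $f\in B_c(\R^2)$ and $R>0$ put
$$\widehat f(\om)=\sum_\gamma f(z_\gamma),\qquad N(\om,R)=\#\{\gamma:|\gamma|\le R\}.$$
In \cite{ACM} each holonomy vector is counted only once. The results of this introduction hold with either convention: the upper bounds are proved for the larger count, and the lower bounds and main terms come from distinct vectors.

\begin{Theorem}\label{theorem:main}
Let $f\in B_c(\R^2)$. Then
$$\lambda\{|\widehat f|>T\}=O(T^{-3}),$$
so $\widehat f\in L^q(\hh,\lambda)$ for every $q<3$. If $\lambda$ is supported on a closed orbit, then $\widehat f\in L^\infty(\hh,\lambda)$. If it is not, then $\widehat f\notin L^3(\hh,\lambda)$ whenever $f\ge0$ and $\int f>0$.
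\end{Theorem}

\subsubsection{Earlier work}
It is shown in \cite{ACM} that $\widehat f\in L^q(\hh,\mu)$ for
$$q<1+\sqrt{1+4/(m+1)},$$
a bound which tends to $2$ as the genus grows. The range $q<3$ is obtained there for rank one orbit closures. Bonnafoux~\cite{Bonnafoux}, using work of Dozier~\cite{Dozier}, proved that $\widehat f\in L^{2+\kappa}(\hh,\lambda)$ for every $\lambda$ and some small $\kappa>0$. The failure of $L^3$ for $\mu$ comes from Athreya-Chaika~\cite{AC}, as explained in \cite{ACM}. The exponent $3$ is also familiar from random affine lattices; see El-Baz-Marklof-Vinogradov~\cite{EMV}.

\subsection{Counting bounds}
Theorem~\ref{theorem:main} comes from an estimate that is sharp in both the radius and the number of saddle connections.

\begin{Theorem}\label{theorem:tail}
There are constants $C_0=C_0(\hh)$ and $C=C(\lambda)$ such that for all $R>0$ and $T\ge C_0(1+R^2)$,
$$\lambda\{N(\om,R)\ge T\}\le C\,\frac{R^4}{T^3}.$$
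If $\lambda$ is not supported on a closed orbit, there is $c=c(\lambda)>0$ such that in the same range
$$\lambda\{N(\om,R)\ge T\}\ge c\,\frac{R^4}{T^3}.$$
\end{Theorem}

Eskin-Masur~\cite{EM} proved that $N(\om,R)/\pi R^2$ tends $\lambda$-almost everywhere to the Siegel-Veech constant $c_{SV}(\lambda)$. For $R\ge1$ and $t\ge2C_0$, Theorem~\ref{theorem:tail} gives $\lambda\{N(\om,R)\ge tR^2\}\le CR^{-2}t^{-3}$. Uniform integrability then yields:

\begin{Cor}
For every $q<3$, $N(\cdot,R)/\pi R^2\to c_{SV}(\lambda)$ in $L^q(\hh,\lambda)$ as $R\to\infty$.
\end{Cor}

\subsection{Lebesgue measure}
For $\mu$ we can identify the constant in the tail. Normalize $c_\cyl$ so that the $\mu$-mean number of cylinders of circumference at most $L$ is $c_\cyl\pi L^2$. Let $r_\theta$ denote rotation by $\theta$, and consider the symmetrized Radon transform
$$\rho_f(\theta,y)=\int_\R\big[f(r_\theta(x,y))+f(-r_\theta(x,y))\big]\,dx .$$

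\begin{Theorem}\label{theorem:exact}
For every $f\in B_c(\R^2)$,
$$\lim_{T\to\infty}T^3\mu\{\widehat f>T\}=\frac{(m-1)c_\cyl}{3}\int_0^{2\pi}\!\!\int_0^\infty\max(\rho_f(\theta,y),0)^3\,dy\,d\theta .$$
In particular, for each fixed $R>0$,
$$\mu\{N(\om,R)>T\}\sim 8\pi^2(m-1)\,c_\cyl\,\frac{R^4}{T^3}\qquad(T\to\infty).$$
\end{Theorem}

For general $\lambda$ we obtain the order of magnitude of the tail, but we do not prove that the corresponding limit exists.

\subsection{Ergodicity}
The ergodicity assumption cannot be dropped, and the constant $C$ in Theorem~\ref{theorem:tail} must depend on $\lambda$.

\begin{Prop}\label{prop:nonergodic}
There is a non-ergodic $SL(2,\R)$-invariant probability measure on $\hh(2)$ for which $N(\cdot,1)\notin L^q$ for every $q>5/2$.
\end{Prop}

\subsection{Organization of the paper}
Section~\ref{sec:prelim} recalls a counting bound of Eskin-Masur and a measure bound of Dozier. Playing these two kinds of estimate against each other is the idea of \cite{ACM} and \cite{Bonnafoux}. In \S\ref{sec:upper} we combine them with two further steps to prove the upper bound. The first is a sharp estimate for pairs of saddle connections spanning a small area. The second is a choice of scale at which the loss in the Eskin-Masur exponent disappears. In \S\ref{sec:lower} we prove the lower bound and Theorem~\ref{theorem:main}. Theorem~\ref{theorem:exact} is proved in \S\ref{sec:exact}, and Proposition~\ref{prop:nonergodic} in \S\ref{sec:example}.

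We write $\ll$ for an inequality up to a constant, which may depend on $\lambda$ unless we say otherwise.

\section{Short saddle connections and Palm measures}\label{sec:prelim}

\subsection{Two known estimates}
Let $\ell(\om)$ be the length of a shortest saddle connection. Let $\ell_2(\om)$ be the least $u$ for which there are two non-parallel saddle connections of length at most $u$. Let $\ell_3(\om)$ be the least $u$ for which there are three saddle connections of length at most $u$ that are linearly independent in $H_1(X,\Sigma;\R)$.

\begin{Theorem}[{\cite[Theorem 5.1]{EM}; in this form, \cite[Lemma 6.4]{AFM}}]
Given $\delta,L_0>0$, there is $C=C(\hh,\delta,L_0)$ such that $N(\om,u)\le C(u/\ell(\om))^{1+\delta}$ for all $\om\in\hh$ and $u<L_0$.
\end{Theorem}

We use only the following case. By rescaling, it holds on surfaces of any area $\ge1$:
\begin{equation}\label{eq:EM}
N(\om,u)\le C(\hh)\,\big(u/\ell(\om)\big)^{9/8}\qquad(u\le9).
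\end{equation}

\begin{Theorem}[{\cite[Theorems 1.1 and 1.3]{Dozier}; for $\mu$, \cite{MS}}]\label{theorem:dozier}
For $0<r\le u$,
$$\lambda\{\ell\le r,\ \ell_2\le u\}\ll r^2u^2\qquad\text{and}\qquad\mu\{\ell_3\le u\}\ll u^6 .$$
\end{Theorem}

\subsection{Surfaces with a marked saddle connection}
Put
$$g_t=\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix},\qquad h_s=\begin{pmatrix}1&s\\0&1\end{pmatrix}.$$
The group $SL(2,\R)$ acts on pairs $\xi=(\om,\gamma)$, where $\gamma$ is a saddle connection on $\om\in\hh$. Let $\cP$ be the set of pairs with $z_\gamma=(1,0)$. The next lemma is the standard construction of a Palm measure. (Palm measures for slopes of saddle connections are studied in \cite{FS}.)

\begin{lemma}\label{lemma:palm}
There is a finite measure $\PP$ on $\cP$, invariant under all $h_s$, such that for Borel $F\ge0$,
\begin{equation}\label{eq:palm}
\int_\hh\sum_\gamma F(\om,\gamma)\,d\lambda=\int_0^{2\pi}\!\!\int_0^\infty\EE\big[F(r_\theta g_t\xi)\big]\,t\,dt\,d\theta .
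\end{equation}
Here $\EE$ denotes integration against $\PP$.
\end{lemma}

\begin{proof}
The left side defines an invariant measure on pairs. By the Siegel-Veech formula~\cite{Veech}, its image under $(\om,\gamma)\mapsto z_\gamma$ is a finite multiple of Lebesgue measure. Disintegrate it as $\int\PP_v\,dv$. By uniqueness of disintegrations and Fubini's theorem, there is $v_0\neq0$ with $A_*\PP_{v_0}=\PP_{Av_0}$ for almost every $A\in SL(2,\R)$. Comparing $A$ with $AA'$, where $A'$ fixes $v_0$, shows that $\PP_{v_0}$ is invariant under the stabilizer of $v_0$. Let $\PP$ be its image under a matrix taking $v_0$ to $(1,0)$.
\end{proof}

We will often use the following consequence. Let $W\ge0$ be a function on $\cP$, and let $\Psi$ be a rotation invariant function on $\hh$. If $W(\om,\gamma)\le\Psi(g_t\om)$ for all $t\in[u,2u]$, then
\begin{equation}\label{eq:transfer}
3\pi u^2\,\EE[W]\le\int_\hh N(\om,2u)\Psi(\om)\,d\lambda .
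\end{equation}
To see this, apply \eqref{eq:palm} to $F=\Psi(\om)\one_{u\le|\gamma|\le2u}$.

\subsection{Boxes}
Given $\xi=(\om,\gamma)$, rotate so that $z_\gamma$ points along the positive $x$-axis. Let $n_\xi(a,b)$ be the number of saddle connections whose holonomy $(x,y)$ satisfies
$$|x|\le a,\qquad 0<|y|\le b.$$
For $\xi\in\cP$ we have
\begin{equation}\label{eq:scaling}
n_{r_\theta g_t\xi}(a,b)=n_\xi(a/t,bt).
\end{equation}
We omit the subscript when $\xi$ is understood.

\begin{lemma}\label{lemma:cover}
If $A\ge K>0$, the set $\{|x|\le A,\ B/2<|y|\le B\}$ is covered by at most $5A/K$ sets of the form $h_s([-K,K]\times[-B,B])$.
\end{lemma}

\begin{proof}
On this set $|x/y|<2A/B$. So there is an integer $j$ with $|j|\le2A/K$ and $|x/y-jK/B|\le K/B$. Take $s=jK/B$.
\end{proof}

\section{Tail bounds}\label{sec:upper}

\subsection{Pairs spanning a small area}

\begin{Prop}\label{prop:pairs}
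For $A>0$ and $0<B\le1$ we have $\EE[n(A,B)]\ll AB$. Consequently, whenever $rb\le1$,
\begin{equation}\label{eq:pairs}
\int_\hh\sum_{|\gamma|\le r}n_{(\om,\gamma)}(a,b)\,d\lambda\ll r^2ab .
\end{equation}
\end{Prop}

\begin{proof}
We first prove a bound for $n^{1/2}$ and then bootstrap. Put
$$J_p(u)=\int_{\{\ell_2\le u\}}N(\om,u)^p\,d\lambda .$$
Split the domain according to $2^{-j-1}u<\ell\le2^{-j}u$. Then \eqref{eq:EM} and Theorem~\ref{theorem:dozier} give
\begin{equation}\label{eq:J32}
J_{3/2}(u)\ll\sum_{j\ge0}2^{27j/16}\,2^{-2j}u^4\ll u^4\qquad(u\le9).
\end{equation}

Let $u=\sqrt B$ and $t\in[u,2u]$. Then $g_t$ maps $[-1,1]\times[-B,B]$, which contains $z_\gamma$, into the disc of radius $3u$. So $n(1,B)\le N(g_t\om,3u)$, and $n(1,B)=0$ unless $\ell_2(g_t\om)\le3u$. By \eqref{eq:transfer},
\begin{equation}\label{eq:moment}
B\,\EE[n(1,B)^p]\le J_{1+p}(3\sqrt B)\qquad(p>0).
\end{equation}
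In particular $\EE[n(1,B)^{1/2}]\ll B$ for $B\le9$.

Apply Lemma~\ref{lemma:cover} with $K=1$ to each dyadic range of $|y|$. The square root is subadditive and $\PP$ is $h_s$-invariant, so for $A\ge1$ and $B\le9$,
$$\EE[n(A,B)^{1/2}]\le5A\sum_{i\ge0}\EE[n(1,2^{-i}B)^{1/2}]\ll AB .$$
By \eqref{eq:palm} and \eqref{eq:scaling}, it follows that for $r\le u\le3$,
\begin{equation}\label{eq:half}
\int_\hh\sum_{|\gamma|\le r}n_{(\om,\gamma)}(u,u)^{1/2}\,d\lambda=2\pi\int_0^r\EE[n(u/t,ut)^{1/2}]\,t\,dt\ll r^2u^2 .
\end{equation}

Now suppose that $\ell_2(\om)\le u\le3$ and $2^{-j-1}u<\ell(\om)\le2^{-j}u$, and let $\gamma$ be a shortest saddle connection. Then $n(u,u)\ge1$, so $N(\om,u)\le2m+n(u,u)\ll n(u,u)$. Together with \eqref{eq:EM} this gives
$$N(\om,u)^2\ll2^{27j/16}\,n_{(\om,\gamma)}(u,u)^{1/2}.$$
Integrate using \eqref{eq:half} with $r=2^{-j}u$, and sum over $j$. We obtain $J_2(u)\ll u^4$ for $u\le3$. By \eqref{eq:moment}, $\EE[n(1,B)]\ll B$ for $B\le1$.

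By Lemma~\ref{lemma:cover} again, $\EE[n(A,1)]$ is finite for all $A$. Consider the measure $E\mapsto\EE[\#\{\beta:z_\beta\in E\}]$ on $\{0<|y|\le1\}$. It is invariant under $h_s$, which acts by translation in the coordinate $x/y$. It is therefore the product of Lebesgue measure in $x/y$ and a measure in $y$. Hence $\EE[n(A,B)]=A\,\EE[n(1,B)]\ll AB$ for all $A>0$. Finally, \eqref{eq:pairs} follows from \eqref{eq:palm} and \eqref{eq:scaling}.
\end{proof}

\subsection{Removing the loss in the exponent}
The next lemma concerns a single surface. It replaces the exponent $9/8$ in \eqref{eq:EM} by $1$, for boxes whose saddle connections do not concentrate in smaller boxes. As in \cite{EM} and \cite{ACM}, we cut into thin sectors and renormalize each one.

\begin{lemma}\label{lemma:box}
There is $C_1=C_1(\hh)$ with the following property. Let $\gamma$ be a shortest saddle connection on $\om\in\hh$, let $0<b\le a$, and suppose that $n=n_{(\om,\gamma)}(a,b)\ge1$ satisfies
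\begin{equation}\label{eq:regular}
n(a,b/16)\le n/2,\qquad n(2^{-k}a,2^{-k}b)\le2^{-5k/4}n\quad\text{for all integers }k\ge0 .
\end{equation}
Then $n\le C_1\big(ab+a/\ell(\om)\big)$.
\end{lemma}

\begin{proof}
In this proof constants depend only on $\hh$. Write $\ell=\ell(\om)$, rotate so that $\gamma$ is horizontal, and let $Y=\operatorname{diag}(1/a,1/b)\,\om$. Let $\Lambda$ be the multiset of holonomies of non-horizontal saddle connections of $Y$, and let $\|\cdot\|$ be the sup norm. Put $L=\max(1,ab,a/\ell)$. For each of the at most $33L$ integers $i$ with $|i|\le16L$, put
$$\psi_i(x,y)=(Lx-iy,\ y).$$
The surface $\psi_iY$ has area $L/(ab)\ge1$. Its horizontal saddle connections have length at least $L\ell/a\ge1$.

By the first condition in \eqref{eq:regular}, at least $n/2$ elements $v=(x,y)$ of $\Lambda$ have $|x|\le1$ and $1/16<|y|\le1$. For each of them some $i$ satisfies $|Lx/y-i|\le1$, and then $|\psi_iv|\le2$. So \eqref{eq:EM} gives
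$$\frac n2\le\sum_iN(\psi_iY,2)\ll\sum_i\ell(\psi_iY)^{-9/8}.$$

Let $\eps\le1/32$ be a power of $2$. If $\ell(\psi_iY)<\eps$, then $\ell(\psi_iY)=|\psi_iv|$ for some $v=(x,y)\in\Lambda$. This $v$ has $|y|<\eps$ and $|x|\le(\eps+16L\eps)/L\le17\eps$. Hence
\begin{equation}\label{eq:recursion}
n\ll L\eps^{-9/8}+\sum_{v\in\Lambda,\ \|v\|\le32\eps}\ \sum_i|\psi_iv|^{-9/8}.
\end{equation}

The inner sum is $\ll\|v\|^{-9/8}$. Indeed, if $|x|\le32|y|$, it is at most
$$|y|^{-9/8}\sum_{i\in\Z}\big(1+(Lx/y-i)^2\big)^{-9/16}\ll\|v\|^{-9/8}.$$
If $|x|>32|y|$, then $|\psi_iv|\ge L|x|/2$ for all $i$, and the sum is $\ll L^{-1/8}|x|^{-9/8}\le\|v\|^{-9/8}$.

By the second condition in \eqref{eq:regular}, the double sum in \eqref{eq:recursion} is therefore
$$\ll\sum_{k:\ 2^{-k}\le32\eps}2^{9k/8}\,2^{-5k/4}n\ll\eps^{1/8}n .$$
Choose $\eps=\eps(\hh)$ so small that this term can be absorbed in the left side. Then $n\ll L$. Since $n\ge1$ we have $\ell\le\sqrt2\,a$, so $L\le ab+\sqrt2\,a/\ell$.
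\end{proof}

\subsection{The upper bound}
Put $C_0=4\max(m,C_1)$. The case $M=0$ of the next statement is the upper bound in Theorem~\ref{theorem:tail}.

\begin{Prop}\label{prop:upper}
For $R>0$, $T\ge C_0(1+R^2)$ and $M\ge0$,
$$\lambda\{N(\om,R)\ge T,\ \ell(\om)\ge MR/T\}\ll(1+M)^{-1/2}\,\frac{R^4}{T^3}.$$
\end{Prop}

\begin{proof}
Let $\om$ be in this set and let $\gamma$ be a shortest saddle connection. Then $n(R,R)\ge T-2m\ge T/2$. Choose integers $0\le i\le j$ maximizing
$$2^{i+j/4}\,n(2^{-i}R,2^{-j}R).$$
Only finitely many of these numbers are nonzero, so the maximum exists. Put $a=2^{-i}R$, $b=2^{-j}R$ and $n=n(a,b)$.

Comparing $(i,j)$ with $(i,j+4)$ and with $(i+k,j+k)$ gives \eqref{eq:regular}. Comparing it with $(0,0)$ gives
$$n\ge n_{ij}:=2^{-i-j/4}\,T/2\ \ge\ 2C_1ab .$$
So Lemma~\ref{lemma:box} yields $n\le2C_1a/\ell(\om)$, and therefore
$$|\gamma|=\ell(\om)\le\frac{2C_1a}{n_{ij}}=4C_12^{j/4}\frac RT=:r_j .$$
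In particular $4C_12^{j/4}\ge M$. Also $r_jb\le4C_1R^2/T\le1$, so \eqref{eq:pairs} applies.

By Markov's inequality, the surfaces having a saddle connection $\gamma$ with $|\gamma|\le r_j$ and $n_{(\om,\gamma)}(a,b)\ge n_{ij}$ have measure
$$\ll\frac{r_j^2\,ab}{n_{ij}}\ll2^{-j/4}\,\frac{R^4}{T^3}.$$
It remains to sum over $0\le i\le j$ with $4C_12^{j/4}\ge M$, using $(j+1)2^{-j/4}\ll2^{-j/8}$.
\end{proof}

\section{Thin cylinders}\label{sec:lower}

\subsection{Cylinders of small area}
Let $I$ be an interval. By the Siegel-Veech formula~\cite{Veech}, the mean number of cylinders with circumference at most $r$ and area in $I$ has the form $c(I)\pi r^2$.

By Eskin-Mirzakhani~\cite{EMi}, $\lambda$ comes from an affine invariant submanifold $\cM$ of the stratum of surfaces of arbitrary area. This means that $\cM$ is connected and properly immersed, and is locally given in period coordinates by complex subspaces defined over $\R$. It carries a measure $\lambda_\cM$ which is Lebesgue measure on these subspaces, and
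$$\lambda(E)=\lambda_\cM\{t\om:\om\in E,\ 0<t\le1\}.$$
If $\lambda$ is not supported on a closed orbit, then $\dim_{\mathbb C}\cM\ge3$.

\begin{lemma}\label{lemma:thin}
If $\dim_{\mathbb C}\cM\ge3$, there is $c_1>0$ such that $c([c_1\eps,\eps])\gg\eps$ for all small $\eps$.
\end{lemma}

\begin{proof}
Choose a smooth point $\om_0\in\cM$, with tangent space $V\subset H^1(X,\Sigma;\mathbb C)$. We may assume that any two integral homology classes with parallel periods at $\om_0$ are proportional as functionals on $V$, since this excludes only a null set. The surface has a cylinder~\cite{Masur}, which we rotate to be horizontal. Let $\cC_1,\dots,\cC_k$ be all the horizontal cylinders, with heights $y_i$ and core periods $z_i>0$. Let $\alpha_i\in H^1(X,\Sigma;\Z)$ be the intersection number with the core of $\cC_i$, signed to be $1$ on an upward crossing.

We choose a real vector $\eta=\sum t_i\alpha_i\in V$ with some $t_i>0$, as follows.
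\begin{enumerate}
\item Suppose the cylinders do not fill the surface. Take $t_i=y_i$. Then $\eta\in V$ by Wright's theorem~\cite[Theorem 1.1]{Wright}, which says that shearing or stretching all horizontal cylinders by the same matrix keeps a surface in its $GL(2,\R)$-orbit closure.
\item Suppose they fill the surface. The real vectors of $V$ vanishing on one horizontal saddle connection form a space of dimension at least $2$. They vanish on all horizontal saddle connections, so they are combinations of the $\alpha_i$. Take a nonzero one with $\sum t_iz_i=0$.
\end{enumerate}

On a small neighborhood $U$ of $\om_0$ in $\cM$, the cylinders persist and remain parallel, and the ratios $z_i/z_1$ are constant. For $\om\in U$, let $\phi_s\om$ be obtained by changing the height of each $\cC_i$ from $y_i(\om)$ to $y_i(\om)-st_i|z_1(\om)|$. This is defined for
$$0\le s<s^*(\om):=\min_{i:\,t_i>0}\frac{y_i(\om)}{t_i|z_1(\om)|}.$$
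In period coordinates $\phi_s$ is the linear map $\om\mapsto\om-\sqrt{-1}\,s\,z_1(\om)\eta$. It preserves $V$, and it is unipotent because $z_1(\eta)=0$. Hence $\phi_s\om\in\cM$, and $\phi_s$ locally preserves $\lambda_\cM$. The areas of the surfaces $\phi_s\om$ lie between two positive constants. In case (1) this is because the complement of the cylinders is untouched, and in case (2) because $\phi_s$ preserves area.

The function $s^*$ also lies between two positive constants on $U$. By the pigeonhole principle, for small $\eps$ there is $\tau>0$ such that
$$U_\tau=\{\om\in U:\tau+\eps<s^*(\om)\le\tau+2\eps\}$$
has $\lambda_\cM(U_\tau)\gg\eps$. For $\om\in U_\tau$, one of the $\cC_i$ on $\phi_\tau\om$ has height comparable to $\eps$. After rescaling $\phi_\tau\om$ to area $1$, this cylinder has circumference at most $K$ and area in $[\eps/K,K\eps]$, with $K$ independent of $\eps$. Call a cylinder with these two properties \emph{thin}.

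We can recover $\om$ from $\phi_\tau\om$ and the ordered list of the parallel cylinders $\cC_i$ on it. So the number of preimages of a surface under $\phi_\tau|_{U_\tau}$ is at most a constant times its number of thin cylinders. Integrating, the $\lambda$-mean number of thin cylinders is $\gg\lambda_\cM(U_\tau)\gg\eps$. Thus $c([\eps/K,K\eps])\gg\eps$, which proves the lemma with $c_1=K^{-2}$.
\end{proof}

\subsection{The lower bound in Theorem~\ref{theorem:tail}}\label{sec:lowerproof}
Since the tail is monotone in $T$, it is enough to treat $T\ge C'(1+R^2)$ for a large constant $C'=C'(\lambda)$. Put $r=R/T$ and $\eps=R^2/(4T)$. Consider the cylinders with circumference in $(r/2,r]$ and area in $[c_1\eps,\eps]$. By Lemma~\ref{lemma:thin}, their mean number is $\gg r^2\eps\gg R^4/T^3$.

Their heights lie in $[c_1R/4,R/2]$, and so exceed $r$. Thus none of them can cross another, and a surface has at most $m$ of them. Hence the surfaces with such a cylinder have measure $\gg R^4/T^3$.

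Rotate such a cylinder to be horizontal. Let $w\le r$ be its circumference and $y\le R/2$ its height. It contains saddle connections with holonomies $\pm(x_0+jw,y)$ for some $x_0$ and all $j\in\Z$. At least $2\lfloor T\rfloor\ge T$ of these have horizontal part at most $R/2$ in absolute value, and hence length at most $R$. \qed

\subsection{Proof of Theorem~\ref{theorem:main}}
If $f$ is supported in the disc of radius $R$, then $|\widehat f|\le\|f\|_\infty N(\cdot,R)$. So the tail bound follows from Theorem~\ref{theorem:tail}.

Suppose $\lambda$ is supported on a closed orbit, which is then the orbit of a lattice surface. There is $A_0>0$ such that non-parallel holonomy vectors satisfy $|v\wedge v'|\ge A_0$ on the whole orbit~\cite{SW}. Distinct directions of saddle connections of length at most $R$ therefore differ by at least $A_0/R^2$, and $N(\cdot,R)$ is bounded.

Suppose $\lambda$ is not supported on a closed orbit. Let $\chi$ be the indicator function of the annulus $1/2\le|v|\le1$. Take $R=1$ in \S\ref{sec:lowerproof}, and count the vectors whose horizontal part has absolute value in $[1/2,3/4]$. This gives $\lambda\{\widehat\chi\ge T/2\}\gg T^{-3}$ for large $T$, so $\widehat\chi\notin L^3$.

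Now let $f\ge0$ have positive integral. Since $SL(2,\R)$ is transitive on $\R^2\setminus\{0\}$, there are a compact set $G_0\subset SL(2,\R)$ and $c>0$ with $\int_{G_0}f(Av)\,dA\ge c\chi(v)$ for all $v$. Hence
$$c\,\widehat\chi(\om)\le\int_{G_0}\widehat f(A\om)\,dA .$$
By Minkowski's inequality and the invariance of $\lambda$, $\widehat f\in L^3$ would imply $\widehat\chi\in L^3$. \qed

\section{Asymptotics for Lebesgue measure}\label{sec:exact}

In this section $\lambda=\mu$. We show that large values of $\widehat f$ come from a single thin cylinder, and then we count such cylinders.

For almost every surface, integral homology classes with parallel periods are proportional. Saddle connections and core curves of cylinders are simple and have nonzero period, so their classes are primitive. Hence, almost surely for both $\mu$ and $\PP$, parallel saddle connections have equal length and each boundary component of a cylinder is a single saddle connection. We discard the exceptional surfaces.

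A \emph{diagonal} of a cylinder is a saddle connection whose interior lies in the open cylinder. If $z$ is the holonomy of the boundary, the diagonals have holonomies $\pm(w+jz)$, $j\in\Z$, for some vector $w$, each occurring once.

\subsection{Short saddle connections of rank two}
Saddle connections are called disjoint if their interiors are disjoint. The enlargement argument in (b) below is of the type introduced by Kerckhoff-Masur-Smillie~\cite{KMS}. Put $C_2=7^{3m}$.

\begin{lemma}\label{lemma:ranktwo}
\textup{(a)} Let $E$ be a family of disjoint unoriented saddle connections. If at least three of its complementary components are triangles, then $E$ spans a subspace of $H_1(X,\Sigma;\R)$ of dimension at least $3$.

\textup{(b)} Suppose $\ell_3(\om)>C_2L$. Then, with at most $C_2$ exceptions, the saddle connections of length at most $L$ are diagonals of one and the same cylinder.
\end{lemma}

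\begin{proof}
(a) Suppose there are $k$ complementary components. The relations among the elements of $E$ are generated by the boundaries of the components, so the span has dimension $\delta=|E|-k+1$. Each component $D$ has at least two sides, since its boundary has zero holonomy. Moreover
$$\sum_D\big(\#\{\text{sides of }D\}-2\big)=2|E|-2k=2(\delta-1).$$
Three triangles therefore force $\delta\ge3$.

(b) Let $E$ be a possibly empty family of disjoint saddle connections of length at most $L'$, where $L'\ge L$. Suppose that the interior of a saddle connection $\beta$ with $|\beta|\le L$ meets a complementary component $D$ which is not a triangle. We claim that $D$ contains the interior of a saddle connection of length at most $7L'$.

The universal cover $\widetilde D$ of the metric completion of $D$ is CAT(0). A geodesic in it between vertices, that is, lifts of zeros, is a chain of boundary edges and of saddle connections interior to $D$. Lift a maximal segment of $\beta$ in $D$ to a geodesic $[p,q]$. Let $e_p$ be $\{p\}$ if $p$ is a vertex, and the boundary edge containing $p$ otherwise. Define $e_q$ in the same way. There are at most four geodesics from an endpoint of $e_p$ to an endpoint of $e_q$, each of length at most $3L'$. If one of them is not contained in $\partial\widetilde D$, the claim follows.

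Otherwise, their union with $e_p$ and $e_q$ is a connected set $Q\subset\partial\widetilde D$ of length at most $14L'$. If $Q$ were an arc, its ends would be endpoints of $e_p$ or $e_q$. It would then be $e_p$, $e_q$ or one of the four geodesics. In each case $Q$ would be a geodesic through $p$ and $q$, and would contain $[p,q]$, which is impossible. So $Q$ is a circle and $\widetilde D$ is a compact disc. Every geodesic in it extends to one joining two boundary points, so its diameter is at most $7L'$. Since $D$ is not a triangle, completing $E$ to a triangulation produces a saddle connection in $D$. This has length at most $7L'$, which proves the claim.

Start with $E=\emptyset$ and $L'=L$, and enlarge $E$ using the claim for as long as possible. There are at most $3m$ steps, so all the lengths stay at most $C_2L$. At the end, every saddle connection of length at most $L$ either belongs to $E$ or runs only through triangles, crossing edges that they share.

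By (a) there are at most two triangles. A triangle is never glued to itself, since no two of its sides are parallel. If two triangles share exactly one edge, at most one unoriented saddle connection within them crosses it. If they share two edges, they form a cylinder. They cannot share three, since $g\ge2$. The number of exceptions is thus at most $2(3m+1)\le C_2$.
\end{proof}

\subsection{Stray saddle connections}
Given $(\om,\gamma)$, call a saddle connection \emph{stray} if it is neither parallel to $\gamma$ nor a diagonal of a cylinder parallel to $\gamma$. Let $n^*(a,b)$ be the number of stray saddle connections among those counted by $n(a,b)$. It also satisfies \eqref{eq:scaling}.

\begin{lemma}\label{lemma:stray}
\textup{(a)} As $B\to0$, the set of $\xi\in\cP$ with two horizontal cylinders of height at most $B$ has $\PP$-measure $o(B)$.

\textup{(b)} For each $\eps>0$, $\PP\{n^*(A,B)\ge\eps A\}=o(B)$ as $A\to\infty$ and $B\to0$.
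\end{lemma}

\begin{proof}
For small $v$, split the following integral according to whether $N(\om,v)\le v^{-2/3}$. Theorems~\ref{theorem:dozier} and~\ref{theorem:tail} give
\begin{equation}\label{eq:rankthree}
\int_{\{\ell_3\le v\}}N(\om,v)^2\,d\mu\ll v^{-4/3}v^6+v^4v^{2/3}=o(v^4).
\end{equation}
Put $u=\sqrt B$.

(a) The two cylinders have circumference $1$. Together they can be cut into four triangles whose sides have holonomy in $[-1,1]\times[-B,B]$. By Lemma~\ref{lemma:ranktwo}(a), $\ell_3(g_t\om)\le3u$ for all $t\in[u,2u]$. Now apply \eqref{eq:transfer} and \eqref{eq:rankthree}.

(b) Fix $K\ge4C_2^2$ and let $Z_B=n^*(K,B)$. The saddle connections counted by $Z_B$ have length at most $2Ku$ on $g_u\om$. Let $G$ be the event $\ell_3(g_u\om)\le2C_2Ku$. For $t\in[u,2u]$, lengths on $g_t\om$ are at most twice those on $g_u\om$. So \eqref{eq:transfer} and \eqref{eq:rankthree}, with $v=4C_2Ku$, give $\EE[Z_B\one_G]=o(B)$.

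Suppose that $G$ fails and $Z_B\ge k$, where $k\ge2C_2$. By Lemma~\ref{lemma:ranktwo}(b), at least $k/2$ of the saddle connections counted by $Z_B$ are diagonals of one cylinder. This cylinder is not horizontal, because they are stray. Their holonomies $\pm(w+jz)$ involve at least $k/4$ values of $j$, two of which differ by at least $k/8$. The holonomy $z$ of the boundary therefore lies in $(16/k)([-K,K]\times[-B,B])$. So $n(16K/k,16B/k)\ge1$. By Proposition~\ref{prop:pairs}, this event has measure $\ll KB/k^2$. Summing over $k=2^i\sqrt K$, $i\ge0$, we get
\begin{equation}\label{eq:cluster}
\limsup_{B\to0}\ B^{-1}\,\EE\big[Z_B\one_{Z_B\ge\sqrt K}\big]\ll\sqrt K ,
\end{equation}
with a constant independent of $K$.

Fix an integer $I\ge1$, take $K$ so large that $5I/\sqrt K\le\eps/2$, and let $A\ge K$. By Lemma~\ref{lemma:cover}, $n^*(A,B)$ is at most $n(A,2^{-I}B)$ plus, for each $0\le i<I$, a sum of at most $5A/K$ functions of the form $Z_{2^{-i}B}\circ h_s$. Those of the latter terms that are smaller than $\sqrt K$ contribute at most $\eps A/2$ in total. By Proposition~\ref{prop:pairs} and \eqref{eq:cluster}, everything else has integral $\ll AB(2^{-I}+K^{-1/2})$ once $B$ is small. Markov's inequality gives
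$$\limsup\ B^{-1}\,\PP\{n^*(A,B)\ge\eps A\}\ll\eps^{-1}(2^{-I}+K^{-1/2}).$$
Let $K\to\infty$, and then $I\to\infty$.
\end{proof}

\subsection{The contribution of one cylinder}
By scaling $f$ we may assume that $|f|\le1$. Let $f$ be supported in the disc of radius $R$. For a cylinder $\cC$, let $f(\cC)$ be the sum of $f(z_\beta)$ over its diagonals $\beta$, and put
$$S(T)=\int_\hh\#\{\cC:f(\cC)>T\}\,d\mu .$$
If $\cC$ has circumference $t$, then $|f(\cC)|\le4R/t+2$. So for $T\ge4$, a cylinder with $f(\cC)>T$ has circumference at most $8R/T$ and height at most $R$.

\begin{lemma}\label{lemma:S}
As $T\to\infty$, $T^3S(T)$ converges to the right side of the first formula in Theorem~\ref{theorem:exact}.
\end{lemma}

\begin{proof}
Restrict $\PP$ to the pairs for which $\gamma$ is the lower boundary of a cylinder. The diagonals of this cylinder have holonomies $\pm(\sigma+j,H)$, where $H$ is its area and $\sigma\in[0,1)$. Since $\PP$ is $h_s$-invariant, $\sigma$ is uniformly distributed given $H$.

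By a theorem of Vorobets~\cite{Vorobets}, the Siegel-Veech constant for cylinders of area greater than $p$ is $(1-p)^{m-1}c_\cyl$, for $0\le p<1$. Each cylinder lies to the left of exactly two oriented saddle connections on its boundary. By \eqref{eq:palm}, $H$ therefore has density $2(m-1)c_\cyl(1-H)^{m-2}$ on $(0,1)$.

Put $F(v)=f(v)+f(-v)$ and
$$\Phi_t(\theta,y,\sigma)=t\sum_{j\in\Z}F\big(r_\theta(t(\sigma+j),y)\big).$$
Apply \eqref{eq:palm}, divide by $2$, and substitute $H=ty$ and $t=\tau/T$. For large $T$ this gives
$$T^3S(T)=(m-1)c_\cyl\int_0^{2\pi}\!\!\int_0^R\!\!\int_0^{8R}\!\!\int_0^1\one_{\Phi_{\tau/T}>\tau}\,\Big(1-\frac{\tau y}T\Big)^{m-2}\tau^2\,d\sigma\,d\tau\,dy\,d\theta .$$

For $\varphi\in L^1(\R)$, the sums $t\sum_j\varphi(t(\sigma+j))$ tend to $\int\varphi$ in $L^1([0,1],d\sigma)$ as $t\to0$. Indeed, this is clear for $\varphi\in C_c(\R)$, and the operators involved have norm at most $1$. So $\Phi_t(\theta,y,\cdot)\to\rho_f(\theta,y)$ in measure. Since $\rho_f\le4R$, dominated convergence finishes the proof.
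\end{proof}

\subsection{Proof of Theorem~\ref{theorem:exact}}
Fix $0<\eps<1/4$ and $M\ge8$, and let $T$ be large. Call a saddle connection $\gamma$ \emph{bad} if $|\gamma|\le MR/T$ and one of the following holds:
\begin{itemize}
\item $n^*_{(\om,\gamma)}(R,R)\ge\eps T$;
\item two cylinders parallel to $\gamma$ have height at most $R$.
\end{itemize}

The mean number of bad saddle connections is $o(T^{-3})$. Indeed, by \eqref{eq:palm} with $t=\tau/T$, it equals
$$2\pi T^{-3}\int_0^{MR}T\,\PP\{g_{\tau/T}\xi\text{ is bad}\}\,\tau\,d\tau .$$
For each $\tau$ the integrand tends to $0$, by Lemma~\ref{lemma:stray} with $A=RT/\tau$, $B=R\tau/T$, and $\eps\tau/R$ in place of $\eps$. The integrand is bounded, by Proposition~\ref{prop:pairs} with Markov's inequality and by Lemma~\ref{lemma:stray}(a).

If $|\gamma|\le MR/T$ and $\gamma$ is not bad, then at most one cylinder $\cC$ parallel to $\gamma$ has height at most $R$, and
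\begin{equation}\label{eq:compare}
|\widehat f(\om)-f(\cC)|\le\eps T+2m\le2\eps T .
\end{equation}
Here $f(\cC)$ is read as $0$ if there is no such cylinder.

\subsubsection{Upper estimate}
If $\widehat f(\om)>T$, then $N(\om,R)\ge T$. By Proposition~\ref{prop:upper}, outside a set of measure $O(M^{-1/2}R^4T^{-3})$ the shortest saddle connection then has length at most $MR/T$. Outside a further set of measure $o(T^{-3})$ it is not bad. So \eqref{eq:compare} gives
$$\mu\{\widehat f>T\}\le S((1-2\eps)T)+O(M^{-1/2}R^4T^{-3})+o(T^{-3}).$$

\subsubsection{Lower estimate}
Call a cylinder $\cC$ \emph{good} if $f(\cC)>(1+2\eps)T$ and its boundary saddle connections are not bad. The mean number of good cylinders is $S((1+2\eps)T)-o(T^{-3})$. By \eqref{eq:compare}, a surface with a good cylinder has $\widehat f>T$.

A surface has at most one good cylinder. Suppose that $\cC$ and $\cC'$ are both good, and let $\gamma$ bound $\cC$. Both have height at most $R$, so they are not parallel. The holonomies of the non-stray saddle connections of length at most $R$ lie on three lines parallel to $\gamma$. The cylinder $\cC'$ has more than $T$ diagonals of length at most $R$, and their holonomies are distinct points on two lines transverse to $\gamma$. So at least $T-6\ge\eps T$ of these diagonals are stray, and $\gamma$ is bad, a contradiction. Hence
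$$\mu\{\widehat f>T\}\ge S((1+2\eps)T)-o(T^{-3}).$$

Multiply both estimates by $T^3$ and let $T\to\infty$, using Lemma~\ref{lemma:S}. Then let $M\to\infty$ and $\eps\to0$. This proves the first formula. For the indicator function of the disc of radius $R$ we have $\rho_f(\theta,y)=4\sqrt{R^2-y^2}$ when $y\le R$. Since $\int_0^R(R^2-y^2)^{3/2}dy=3\pi R^4/16$, the second formula follows. \qed

\section{Non-ergodic measures}\label{sec:example}

We prove Proposition~\ref{prop:nonergodic}. For $n\ge3$, let $D=n^2+4$ and $w=(\sqrt D-n)/2$, so that $w$ is comparable to $1/n$. Let $\om_n\in\hh(2)$ be the L-shaped surface formed by a unit square with a square of side $w$ on top, rescaled to area $1$. It is a lattice surface of discriminant $D$~\cite{McMullen}.

By Bainbridge~\cite{Bainbridge}, the Teichm\"uller curves of nonsquare discriminant $D$ in $\hh(2)$ have total Euler characteristic $-\frac92\chi(X_D)$, where $X_D$ is the Hilbert modular surface. Siegel's volume formula gives $\chi(X_D)=O(D^{3/2})$. So the Teichm\"uller curve of $\om_n$ has hyperbolic area $O(n^3)$. Let $\lambda_n$ be the invariant probability measure on the orbit of $\om_n$. In this section constants are independent of $n$.

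Both horizontal cylinders of $\om_n$ have modulus $1$, so $h_1$ stabilizes $\om_n$. If $h_s$ stabilizes $\om_n$, it permutes the diagonals of the small cylinder, so $s\in\Z$. By Shimizu's lemma, the surfaces $g_{1/\sqrt y}\,h_x\om_n$ with $0\le x<1$ and $y>1$ therefore form an embedded cusp, with area form $dx\,dy/y^2$.

The part $w^{-2}/8\le y\le w^{-2}/4$ of this cusp has area $4w^2$, and so has $\lambda_n$-measure $\gg n^{-5}$. On it the small cylinder has height at most $1/2$ and circumference $\ll n^{-2}$, so $N(\om,1)\gg n^2$. Hence
$$\int N(\om,1)^q\,d\lambda_n\gg n^{2q-5}.$$
For the probability measure $\frac6{\pi^2}\sum_{k\ge1}k^{-2}\lambda_{4^k}$, the $q$-th moment of $N(\cdot,1)$ is therefore infinite for every $q>5/2$. \qed

\end{document}
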